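# A short proof that Match the Longest is maximally stable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bušić, Gupta and Mairesse proved that the Match the Longest policy stabilizes the bipartite matching model exactly when the strict Hall inequalities hold. We prove the full theorem in about a page. Sufficiency follows by applying Hall's inequality twice: to the level sets of the customer queues, and to the set of customer classes that can appear beside a given configuration of servers. The proof uses no network flows, facets, auxiliary policy or auxiliary graph. It also shows that only the servers need to follow the policy, and it gives explicit bounds on the stationary queues.

## 1. The theorem

Let $(C,S,E)$ be a finite connected bipartite graph, with nonempty sets $C$ of customer classes and $S$ of server classes. Adjacent classes are *compatible*. Write $S(U)$ for the set of neighbours of $U\subseteq C$, and $C(V)$ for that of $V\subseteq S$.

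At each step one pair $(c,s)$ arrives, independently of the past, with law $\mu$ on $C\times S$. The marginals $\mu_C$ and $\mu_S$ have full support. Otherwise $\mu$ is arbitrary, so $c$ and $s$ may be dependent and some pairs may never arrive.

A *state* is a pair $(x,y)\in\mathbb N^C\times\mathbb N^S$ of queue-length vectors such that
$$|x|=|y|,\qquad x_cy_s=0\quad\text{for all }(c,s)\in E.$$
Here $|x|=\sum_c x_c$ is the *size* of the state. We write $\|x\|=\max_c x_c$, and $0$ for the empty state.

When $(c,s)$ arrives:

- The server $s$ leaves with a compatible waiting customer, if there is one.
- The customer $c$ leaves with a compatible waiting server, if there is one.
- If neither finds a waiting partner and $(c,s)\in E$, they leave together.
- A newcomer that is still unmatched joins the queue of its class.

A *policy* chooses among the compatible waiting partners, using the current state, the arriving pair and possibly fresh randomness. Under *Match the Longest* (ML), each newcomer chooses a longest compatible queue. We allow any tie-breaking rule of the kind just described.

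The state is a Markov chain, with transition matrix $P$. As in [1, Definition 3.1], the model is *stable* if it has a unique stationary law $\pi$ and the averages $\frac1n\sum_{t<n}\nu P^t$ converge weakly to $\pi$ for every initial law $\nu$.

The conditions called NCond in [1] are
$$\mu_C(U)<\mu_S(S(U))\qquad\text{for all }\emptyset\ne U\subsetneq C,\tag{1}$$
$$\mu_S(V)<\mu_C(C(V))\qquad\text{for all }\emptyset\ne V\subsetneq S.\tag{2}$$

**Theorem.**

(a) *If (1) holds and arriving servers follow ML, the model is stable, whatever policy arriving customers follow.*

(b) *If the model is stable under some policy, then (1) and (2) hold.*

*In particular, ML is stable if and only if NCond holds: its stability region is maximal.*

The last sentence is the main theorem of Bušić, Gupta and Mairesse [1, Theorem 7.1].

## 2. Previous proofs and what is new

Caldentey, Kaplan and Weiss [2] introduced the model and the conditions (1)–(2), for independent $c,s$ and first-come-first-served matching.

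The only earlier proof of the full theorem that I know is the original one [1]. It has three parts.

1. **Drift** (§7). For each facet, meaning each pattern of nonempty queues, it solves two perturbed maximum-flow problems. The flows define an auxiliary randomized policy. It computes the quadratic drift of this policy, compares it with that of ML, and applies Foster's criterion.
2. **Reachability** (Theorems 4.2 and 4.3). The chain need not be irreducible, so drift alone does not give stability. The proof shows that a digraph built from $E$ and the support of $\mu$ is strongly connected. It then selects a suitable path and follows the buffer along it by induction.
3. **Necessity** (Lemma 3.2). A strict violation of NCond and two kinds of equality are treated separately.

Later papers on the model, such as [5], quote this theorem. Mairesse and Moyal [4] use it to treat single arrivals on general graphs. Nguyen and Bušić [6] follow its auxiliary-policy scheme in their 2026 work on hypergraphs.

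Drift estimates without flows are known for related models. Tassiulas and Ephremides [7] analysed the longest-connected-queue policy by sorting the queues and applying subset inequalities to the initial segments. Jonckheere, Moyal, Ramírez and Soprano-Loto [3, Proposition 3.1] bounded the quadratic drift by the Hall gap for a broad class of max-weight matching policies, by iteratively regrouping terms. They also deduced moment bounds. Their items arrive one at a time, so their result does not cover general pair arrivals. Adapting either calculation would shorten part 1 above and leave parts 2 and 3 in place.

The proof below simplifies all three parts.

- **Drift** becomes one pathwise inequality and one tail sum (Lemma 1). We track only customers, and only the marginals of $\mu$ appear. The tail sum is a form of the sorted-queue idea of [7, 3], with no sorting or regrouping left to do.
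- **Reachability** becomes one application of (1) to a well-chosen set (Lemma 2). This is the main new step. It replaces the digraph, the strong-connectivity argument and the path construction.
- **Necessity** becomes a single random-walk estimate.

The passage from the two lemmas to stability is the classical Krylov–Bogolyubov averaging argument, which we give in full. No result on matchings or flows is used, and neither is Foster's criterion. The one-sided form of (a) and the bounds in Section 4 are not stated in [1].

## 3. The proof

Assume (1). There are finitely many sets $U$, so we can fix $\delta>0$ such that the arriving pair satisfies
$$\mathbb P\big(s\in S(U)\big)\ \ge\ \mathbb P(c\in U)+\delta\qquad\text{for all }\emptyset\ne U\subsetneq C.\tag{3}$$
Each set to which we apply (3) is a proper subset of $C$ for the same reason:

$(*)$ *A waiting server is compatible with some customer class, and the queue of that class is empty.*

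Let $H(x)=\sum_{d\in C}(1+2+\dots+x_d)$ be the sum of the positions of all customers in their queues.

**Lemma 1.** *If servers follow ML, a step from $(x,y)$ to $(x',y')$ satisfies*
$$\mathbb E\,H(x')-H(x)\le 1-\delta\|x\|.$$

*Proof.* Let $(c,s)$ be the arriving pair. Put $J=x_c$ and $M=\max\{x_d:(d,s)\in E\}$. The server lowers $H$ by exactly $M$; this includes the case $M=0$, in which it removes no waiting customer. The customer, if it stays, then raises $H$ by at most $J+1$. Hence
$$H(x')-H(x)\le 1+J-M.$$

For $1\le k\le\|x\|$, the set $U_k=\{d:x_d\ge k\}$ is nonempty, and it is proper by $(*)$. Moreover, $J\ge k$ means $c\in U_k$, and $M\ge k$ means $s\in S(U_k)$. By (3),
$$\mathbb EM-\mathbb EJ=\sum_{k=1}^{\|x\|}\big[\mathbb P(M\ge k)-\mathbb P(J\ge k)\big]\ \ge\ \delta\|x\|.\qquad\square$$

"Reachable" will mean reachable with positive probability in zero or more steps.

**Lemma 2.** *Under any policy, the empty state is reachable from every state.*

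*Proof.* It suffices to reach a state of smaller size from any $(x,y)\ne0$. Consider the reachable states $(x',y)$ with the same server vector $y$. Let $U$ be the set of customer classes present in at least one of them. Then $U$ is nonempty, and it is proper by $(*)$. By (3), some pair $(c,s)$ with $\mu(c,s)>0$ has
$$s\in S(U),\qquad c\notin U.$$

Since $s\in S(U)$, we can reach a state $(x',y)$ containing a customer compatible with $s$. Let $(c,s)$ arrive there. The server leaves with a waiting customer. If $c$ found no waiting server, it would join its queue with $y$ unchanged, contradicting $c\notin U$. So $c$ leaves with a waiting server, and the size drops to $|y|-1$. $\square$

### Proof of (a)

*There is at most one stationary law.* This is a standard consequence of Lemma 2. Suppose $\pi\neq\pi'$ are stationary, and put $\sigma=(\pi-\pi')^+\neq 0$. Then $\sigma P\ge((\pi-\pi')P)^+=\sigma$. Since $\sigma P$ and $\sigma$ have the same mass, $\sigma P=\sigma$. Lemma 2 now gives $\sigma(0)>0$, that is, $\pi(0)>\pi'(0)$. By symmetry $\pi'(0)>\pi(0)$, a contradiction.

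*The averages converge to a stationary law.* Start the chain $(X_t,Y_t)$ at a fixed state $(x,y)$, and let $\pi_n$ be the average of its laws at times $0,\dots,n-1$. Summing Lemma 1 over these times and using $H\ge0$ gives
$$\frac1n\sum_{t<n}\mathbb E\|X_t\|\ \le\ \frac1\delta\Big(1+\frac{H(x)}n\Big).\tag{4}$$

Since customers and servers are equal in number, only finitely many states have all customer queues below a given bound. So (4) and Markov's inequality show that $(\pi_n)$ is tight. Every subsequence therefore has a further subsequence converging in $\ell^1$ to a probability law. Each such limit is stationary, because $\|\pi_nP-\pi_n\|_1\le2/n$.

Thus there is exactly one stationary law $\pi$, and $\pi_n\to\pi$ from every initial state. Dominated convergence extends this to every initial law. $\square$

### Proof of (b)

By the symmetry between customers and servers, it suffices to prove (1). Suppose $\mu_C(U)\ge\mu_S(S(U))$ for some $\emptyset\ne U\subsetneq C$. Since $\mu_C(U)<1$, we have $S(U)\ne S$. So for any $k\ge1$ we may start with $k$ customers of a class in $U$ and $k$ servers of a class outside $S(U)$.

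Each customer of a class in $U$ can leave only with a server of a class in $S(U)$, and no such server is present initially. Writing $(c_t,s_t)$ for the arrivals, we get
$$|X_n|\ \ge\ k+W_n,\qquad W_n=\sum_{t=1}^n\big(\mathbf 1_{\{c_t\in U\}}-\mathbf 1_{\{s_t\in S(U)\}}\big).$$

The steps of $W_n$ are i.i.d. and bounded, with nonnegative mean. Hence $\liminf_n\mathbb P(W_n\ge0)\ge\frac12$, by the central limit theorem, or trivially if the steps are constant. It follows that $\limsup_n\mathbb P(|X_n|<k)\le\frac12$.

Stability would then give $\pi(|x|<k)\le\frac12$ for every $k$, which is impossible for a probability law. $\square$

This completes the proof of the theorem.

## 4. A by-product: explicit bounds

This section is not needed for the theorem. Under (1), choose $0<\rho<1$ such that $\mu_C(U)\le\rho\,\mu_S(S(U))$ for all $\emptyset\ne U\subsetneq C$.

**Proposition.** *Under the hypotheses of (a),*
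$$\mathbb E_\pi\|x\|\le\frac1\delta,\qquad\text{and}\qquad\sum_{c\in C}\mu_C(c)\,\pi(x_c\ge k)\le\rho^k\quad\text{for all }k\ge0.$$

*Proof.* The first bound follows from (4) and Fatou's lemma.

For the second, take one step from a state with law $\pi$, with $J$, $M$ and $U_k$ as in Lemma 1. Let $K$ be the length of the arriving customer's queue just after it joins, or $K=0$ if it does not join. As before, the server acts first. Then $K\le J+1$.

For $k\ge1$, the bounded quantity $|U_k|$ changes during the step by $\mathbf 1_{\{K=k\}}-\mathbf 1_{\{M=k\}}$. By stationarity its mean change is zero, so $K$ and $M$ have the same law. Since $U_k$ is always a proper subset of $C$, conditioning on the state gives the first inequality in
$$\mathbb P(J\ge k)\ \le\ \rho\,\mathbb P(M\ge k)\ =\ \rho\,\mathbb P(K\ge k)\ \le\ \rho\,\mathbb P(J\ge k-1).$$
By induction $\mathbb P(J\ge k)\le\rho^k$, which is the second bound. $\square$

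Neither bound can be improved in general by a constant factor greater than $2$. Take $C=\{1,2\}$ and $S=\{1',2'\}$, with every pair compatible except $(2,2')$. Let $\mu(2,2')=p$ and $\mu(1,1')=1-p$, where $\frac25\le p<\frac12$. We may take $\delta=1-2p$ and $\rho=p/(1-p)$.

Here $x_1=0$, and $x_2$ is a reflected random walk with $\pi(x_2\ge k)=\rho^k$. For $k\ge1$, the two left-hand sides in the proposition equal $p/\delta$ and $p\rho^k$, and $p$ can be arbitrarily close to $\frac12$.
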